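# A cohomological DT/PT correspondence in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qin computed two series of rank two Donaldson–Thomas invariants. Their formulas are instances of the numerical higher rank DT/PT correspondence, later proved by Toda. We prove this correspondence for the Betti numbers of vanishing cycle cohomology, on every projective Calabi–Yau threefold and in every rank. For simply connected threefolds we give a product formula for the wall-crossing factor. This determines all the Donaldson–Thomas Betti numbers of the Li–Qin moduli spaces. The main step is that Θ-strata always split off from Donaldson–Thomas cohomology, without purity, symmetry or a good moduli space.

## 1. Introduction

Let $Y$ be a smooth projective complex threefold with $K_Y\cong\mathcal O_Y$ and $H^1(\mathcal O_Y)=0$. Moduli spaces and stacks $X$ of complexes on $Y$ carry a perverse sheaf $\varphi_X$ of vanishing cycles [BBDJS, BBBJ]. We define it using the orientation of Joyce and Upmeier [JU]. Put
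$$\mathsf P(X)=\sum_d \dim H^d(X,\varphi_X)\,y^d .$$
For a projective moduli space of stable sheaves, the value at $y=-1$ is the Donaldson–Thomas invariant.

### Previous results

Let $M(q)=\prod_{m\ge1}(1-q^m)^{-m}$. For two particular threefolds, Li and Qin [LQ, Theorems A and B] obtained the rank two series
$$2M(q)^{2\chi(Y)}\qquad\text{and}\qquad(-1)^k(k+1)M(q)^{2\chi(Y)}.$$
(Our $q$ is their $q^2$.) The strongest related results we know are of three kinds.

* **Numbers.** Toda [T2] proved $\mathrm{DT}(q)=M((-1)^rq)^{r\chi(Y)}\,\mathrm{PT}(q)$ for every $Y$ and coprime rank and degree. This extends the rank one theorem [Br, T1]. Versions for Quot schemes are in [GK, BR].
* **Grothendieck rings.** Virtual motives of Hilbert and Quot schemes of points are computed in [BBS, R], and [Ji] treats motivic DT/PT in rank one. Descombes [Des, Theorems 1.1, 1.3, 1.4] proves torus localization, Θ-stratification and wall-crossing formulas in Grothendieck rings of Hodge structures and Nori motives. Such identities involve alternating sums over the cohomological degree. Without purity they do not determine Betti numbers.
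* **Cohomology.** Cohomological wall-crossing is known for quivers with potential [DM], and Davison [Da] computed the vanishing cycle cohomology of $\mathrm{Hilb}^n(\mathbb C^3)$. The integrality and wall-crossing theorems of [BDIKP] assume a symmetry condition. That condition fails on the DT/PT wall, because $\chi(F,\mathcal O_x)=\operatorname{rk}F\neq0$.

### New results

Fix an ample divisor $H$ and a class $v\in H^{\rm even}(Y,\mathbb Q)$ of rank $r\geq1$. Put $v_n=v-n[\mathrm{pt}]$. Let $M_n^{DT}$ be the moduli space of $\mu_H$-stable torsion-free sheaves with Chern character $v_n$. Let $M_n^{PT}$ be the moduli space of complexes $E$ with Chern character $v_n$ such that

* $\mathcal H^0(E)$ is torsion-free and $\mu_H$-stable, $\mathcal H^1(E)$ has finite length, and all other $\mathcal H^i(E)$ vanish;
* $\operatorname{Hom}(\mathcal O_x[-1],E)=0$ for all $x\in Y$.

For coprime rank and degree these are the spaces in [T2]. We do not assume coprimality. Finally, set
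$$Z_Y(q)=\sum_{n\ge0}\mathsf P(\mathrm{Hilb}^nY)\,q^n,\qquad Z_{Y,r}(q)=\prod_{j=1}^rZ_Y(y^{r+1-2j}q).$$

**Theorem 1.**

(a) *For all $Y$, $H$ and $v$,*
$$\sum_n\mathsf P(M_n^{DT})\,q^n=Z_{Y,r}(q)\sum_n\mathsf P(M_n^{PT})\,q^n .$$
*The same holds with fixed determinant. In particular it holds for Hilbert schemes of curves and moduli spaces of stable pairs.*

(b) *If $Y$ is simply connected, with Betti numbers $b_i$, then*
$$Z_{Y,r}(q)=\prod_{m\ge1}\ \prod_{k=0}^{rm-1}\ \prod_{i=0}^6\Big(1-(-1)^i\,y^{\,i-2+2k-rm}\,q^m\Big)^{-(-1)^ib_i}.$$

At $y=-1$ this is Toda's formula.

**Corollary 2.** *Let $N$ be an open subspace of finite type in the moduli space of simple vector bundles with Chern character $v$. Let $\mathrm{Quot}_n(N)$ parametrize a bundle in $N$ together with a quotient of length $n$. Taking kernels makes $\mathrm{Quot}_n(N)$ an open subspace of the moduli space of simple sheaves, and*
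$$\sum_n\mathsf P(\mathrm{Quot}_n(N))\,q^n=\mathsf P(N)\,Z_{Y,r}(q).$$

Li and Qin identify their moduli spaces $\overline{\mathfrak M}_L(\mathbf c_{2n})$ with $\mathrm{Quot}_n(N)$, where $N$ is two reduced points in Theorem A and $\mathbb P^k$ in Theorem B(ii). Both of their threefolds are simply connected by the Lefschetz theorem. Their two series are therefore the values at $y=-1$ of the Poincaré series
$$2\,Z_{Y,2}(q)\qquad\text{and}\qquad (y^{-k}+y^{-k+2}+\dots+y^k)\,Z_{Y,2}(q),$$
with $Z_{Y,2}$ given by Theorem 1(b).

The main tool is the following splitting theorem. Its terminology is recalled in §2.

**Theorem 3.** *Let $\mathfrak X$ be an oriented $(-1)$-shifted symplectic stack of finite type with affine diagonal. Consider a closed Θ-stratum with centre $Z$, index $I$ and open complement $\mathfrak U$. For every morphism $f:\mathfrak X\to B$ to a scheme of finite type,*
$$f_*\varphi_{\mathfrak X}\cong(f|_{\mathfrak U})_*\varphi_{\mathfrak U}\oplus(f|_Z)_*\varphi_Z[I].$$

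Thus the Grothendieck ring identity [Des, Theorem 1.3] comes from a direct sum decomposition of cohomology. The same argument gives a cohomological form of the torus localization in [LQ, Theorem C] and [Des, Theorem 1.1].

**Corollary 4.** *Let $X$ be a projective scheme with a linear $\mathbb G_m$-action, an invariant d-critical structure and an equivariant orientation. Let $X_c$ be the connected components of the fixed locus, and let $I_c=\dim T_x^{>0}X-\dim T_x^{<0}X$ for $x\in X_c$. Then, for every $d$,*
$$H^d(X,\varphi_X)\cong\bigoplus_cH^{d+I_c}(X_c,\varphi_{X_c}).$$

All these statements concern $\mathbb Q$-vector spaces and constructible complexes. We do not claim that the isomorphisms are canonical.

## 2. Results used

Stacks are algebraic, locally of finite type over $\mathbb C$, and have affine diagonal. Constructible sheaves have rational coefficients and live on classical truncations. Functors between them are derived.

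The truncation of an oriented $(-1)$-shifted symplectic stack is an oriented d-critical stack, and so carries a perverse sheaf $\varphi$ [BBBJ]. On an algebraic or analytic critical chart, $\varphi$ is the sheaf of vanishing cycles twisted by a $\mathbb Z/2$-local system [BBDJS, Theorem 6.9]. It is compatible with products, and with smooth pullback up to shift.

Let $\Theta=[\mathbb A^1/\mathbb G_m]$. Following [HL], put
$$\operatorname{Grad}\mathfrak X=\operatorname{Map}(B\mathbb G_m,\mathfrak X),\qquad \operatorname{Filt}\mathfrak X=\operatorname{Map}(\Theta,\mathfrak X).$$
Restriction to $0$ and to $1$ gives maps $\mathrm{gr}:\operatorname{Filt}\mathfrak X\to\operatorname{Grad}\mathfrak X$ and $\mathrm{ev}:\operatorname{Filt}\mathfrak X\to\mathfrak X$. The projection $\Theta\to B\mathbb G_m$ gives a section $\sigma$ of $\mathrm{gr}$.

A *closed Θ-stratum* with *centre* $Z$ is a substack $S=\mathrm{gr}^{-1}(Z)$, where $Z\subset\operatorname{Grad}\mathfrak X$ is open and closed and $\mathrm{ev}|_S$ is a closed immersion.

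**(F1)** [KPS, Theorem B]; dually [Des, Theorem 1.2]. If $\mathfrak X$ is oriented $(-1)$-shifted symplectic, then so is $\operatorname{Grad}\mathfrak X$, and
$$\mathrm{gr}_*\mathrm{ev}^!\varphi_{\mathfrak X}\cong\varphi_{\operatorname{Grad}\mathfrak X}[I].$$
The *index* $I$ is the virtual dimension of $\operatorname{Filt}\mathfrak X$, a locally constant function. The same formula holds for the attracting and fixed loci of an action as in Corollary 4, with index $I_c$ [Des, Theorem 1.1].

**(F2)** The derived stack of perfect complexes on $Y$ is $(-1)$-shifted symplectic [PTVV]. It has an orientation compatible with direct sums [JU]. For an open algebraic substack $\mathfrak X$, the stacks $\operatorname{Grad}\mathfrak X$ and $\operatorname{Filt}\mathfrak X$ parametrize graded and filtered complexes whose associated graded lies in $\mathfrak X$. On the components parametrizing triangles $E'\to E\to E''$ one has
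$$\varphi_{\operatorname{Grad}\mathfrak X}\cong\varphi\boxtimes\varphi,\qquad I=-\chi(E'',E').$$
See the construction of the Hall product in [KPS, Des]. We do not need associativity of the orientation data.

**(F3)** For a complex $3$-manifold $X$, let $X^{(n)}$ be its symmetric power. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$, define $\nu_\lambda:X^\ell\to X^{(n)}$ by $(x_i)\mapsto\sum\lambda_ix_i$. Let the stratum $X_\lambda$ be the image of the tuples of distinct points. With $\deg u=2$, put
$$K_n(X)=\bigoplus_{\lambda\vdash n}\Big(\nu_{\lambda*}\mathbb Q_{X^\ell}[2\ell]\otimes\mathbb Q[u]^{\otimes\ell}\Big)^{\operatorname{Aut}\lambda}.$$
The maps $\nu_\lambda$ are finite, so $K_n(X)$ is a sum of shifted intersection complexes of local systems on the $X_\lambda$.

Let $W_n=\operatorname{tr}A_1[A_2,A_3]$ on $\mathfrak{gl}_n^3$. Let $\varphi_{W_n}$ be its perverse sheaf of vanishing cycles on $[\operatorname{Crit}W_n/GL_n]$, and let $p$ be the joint spectrum map to $(\mathbb C^3)^{(n)}$. By [DM, Theorem A] and [Da, Theorem 5.1],
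$${}^p\mathcal H^d(p_*\varphi_{W_n})\cong{}^p\mathcal H^d(K_n(\mathbb C^3))\quad\text{for all }d.$$

## 3. The splitting theorem

For smooth stacks, Atiyah and Bott [AB] split off a stratum using the Euler class of its normal bundle. Our strata need not have normal bundles. We keep the localization part of their argument: the source of the connecting map is bounded, while its target is free over $H^*(B\mathbb G_m)$.

Let $\mathfrak X$ be of finite type. Let $i:S\to\mathfrak X$ be a closed Θ-stratum with centre $Z$, and let $j:\mathfrak U\to\mathfrak X$ be its complement.

**Proposition 3.1.** *Let $K\in D^b_c(\mathfrak X)$. Suppose that $\mathrm{gr}_*i^!K$ is a shift of a perverse sheaf on each connected component of $Z$. Then for every morphism $f:\mathfrak X\to B$ to a scheme of finite type, the map $f_*i_*i^!K\to f_*K$ has a left inverse.*

*Proof.* **Step 1: contraction.** We recall the standard fact that restriction $\rho:\mathrm{gr}_*L\to\sigma^*L$ is an isomorphism for $L\in D^b_c(S)$.

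Multiplication $\mathbb A^1\times\Theta\to\Theta$ gives a map $m:\mathbb A^1\times S\to S$ over $Z$. It satisfies $m_1=\mathrm{id}$ and $m_0=\sigma\,\mathrm{gr}$, and it is independent of $t\in\mathbb A^1$ on $\sigma(Z)$. By homotopy invariance, $\mathrm{gr}_*\mathrm{gr}^*\cong\mathrm{id}$.

Let $L'$ be the direct image of $m^*L$ on $Z$. Since $m$ descends to $\Theta\times S$, the complex $m^*L$ is equivariant for scaling of $\mathbb A^1$. Its direct image on $S$ therefore equals its restriction to $\{0\}\times S$. Hence restriction to $\{0\}\times Z$ gives an isomorphism $L'\cong\sigma^*L$.

On $\mathbb A^1\times Z$ the complex $m^*L$ is pulled back from $Z$. So restriction to $\{1\}\times Z$ is also an isomorphism. This restriction is $\rho\circ\mathrm{res}_1$, where $\mathrm{res}_1:L'\to\mathrm{gr}_*L$ has right inverse $m^*$. Thus $\mathrm{res}_1$ and $\rho$ are isomorphisms.

Now put
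$$A=\sigma^*i^!K,\qquad A'=\sigma^*i^*K,\qquad C=\sigma^*i^*j_*j^*K[-1].$$
There is a triangle $C\to A\to A'$ in $D^b_c(Z)$. By the above, $A$ is a shifted perverse sheaf on each component.

**Step 2: a free module.** The group structure of $B\mathbb G_m$ gives an action $a:B\mathbb G_m\times Z\to Z$. For $z\in Z(\mathbb C)$, the restriction of $i\sigma a$ to $B\mathbb G_m\times\{z\}$ is the map $z:B\mathbb G_m\to\mathfrak X$ itself.

Let $\mathrm{pr}$ be the projection to $Z$, and define $\Psi=\mathrm{pr}_*a^*$. The generator $u\in H^2(B\mathbb G_m)$ gives a natural transformation $u:\Psi[-2]\to\Psi$.

Let $e:Z\to B\mathbb G_m\times Z$ be the standard $\mathbb G_m$-torsor, so that $ae=\mathrm{pr}\,e=\mathrm{id}$. The functor $e^*[1]$ detects perversity. It is fully faithful on perverse sheaves, because $e$ is smooth and surjective with connected fibres. It follows that $a^*A\cong\mathrm{pr}^*A$. Therefore
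$$\Psi A\cong\bigoplus_{k\ge0}A[-2k],\tag{1}$$
and $u$ maps the $k$-th summand identically onto the $(k+1)$-st. As $A$ is bounded, this sum is also a product.

**Step 3: $\Psi C$ is bounded.** The Gysin triangle of $e$ is
$$\Psi C[-2]\xrightarrow{u}\Psi C\to C.$$
So the cohomology sheaves of $\Psi C$ are $2$-periodic above some degree. It suffices to show that each stalk is bounded.

Approximating $B\mathbb G_m$ by projective spaces shows that $\mathrm{pr}_*$ commutes with base change. The stalk at $z$ is thus a shift of
$$H^*(B\mathbb G_m,\ z^*j_*j^*K).\tag{2}$$

Apply the local structure theorem [AHR, Theorem 1.1] to the image of $\mathbb G_m$ in the stabilizer. It gives an affine $\mathbb G_m$-scheme $R$, a fixed point $w$, and a smooth map $h:[R/\mathbb G_m]\to\mathfrak X$ that restricts to $z$ on $[w/\mathbb G_m]$.

The map $h$ induces $R^{\mathbb G_m}\to\operatorname{Grad}\mathfrak X$. The preimage of $Z$ is open and closed and contains $w$. Delete the rest of the fixed locus from $R$. Every remaining fixed point maps into $S$. Hence the preimage $R^\circ$ of $\mathfrak U$ has no fixed points.

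Let $R_\epsilon$ run through a basis of $S^1$-invariant open neighbourhoods of $w$. By smooth base change, (2) equals
$$\varinjlim_\epsilon H^*_{S^1}(R_\epsilon\cap R^\circ,\ h^*K).$$
The circle acts on $R^\circ$ with finite stabilizers. With rational coefficients, these groups are therefore the cohomology of a bounded complex on an orbit space of dimension at most $2\dim R$. They vanish above a degree independent of $\epsilon$, as required.

**Step 4: the connecting map vanishes.** Let $\delta_k:\Psi C\to A[-2k]$ be the components of $\Psi C\to\Psi A$ under (1). Since $\Psi C$ and $A$ are bounded, $\delta_k=0$ for $k\gg0$. Naturality of $u$ gives
$$\delta_k[-2]=\delta_{k+1}\circ u.$$
By descending induction all $\delta_k$ vanish. Hence $\Psi A\to\Psi A'$ has a left inverse.

Put $g=fi\sigma$. Because $B$ is a scheme, $fi=g\,\mathrm{gr}$ and $ga=g\,\mathrm{pr}$. Restriction and pullback along $a$ give a commutative diagram
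$$\begin{array}{ccccc}
f_*i_*i^!K&\xrightarrow{\ \sim\ }&g_*A&\longrightarrow&g_*\Psi A\\
\downarrow&&\downarrow&&\downarrow\\
f_*K&\longrightarrow&g_*A'&\longrightarrow&g_*\Psi A'.
\end{array}$$
The first top arrow is an isomorphism by Step 1. The second has left inverse $e^*$. The right vertical arrow has a left inverse. Therefore so does the left vertical arrow. ∎

**Proof of Theorem 3.** By (F1), the proposition applies to $K=\varphi_{\mathfrak X}$, and $f_*i_*i^!K\cong g_*\varphi_Z[I]$. So the triangle $f_*i_*i^!K\to f_*K\to f_*j_*j^*K$ splits. ∎

**Proof of Corollary 4.** The sheaf $\varphi_X$ is equivariant, so it descends to $[X/\mathbb G_m]$. Since the action is linear, the attracting schemes $X_c^+$ are locally closed. They can be ordered so that each is closed in the complement of the preceding ones. Their quotients are then successive closed Θ-strata, with centres $X_c\times B\mathbb G_m$.

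By (F1), Proposition 3.1 applies at each stage. Thus $H^*_{\mathbb G_m}(X,\varphi_X)$ is an iterated extension of the free $\mathbb Q[u]$-modules $H^*(X_c,\varphi_{X_c})[I_c]\otimes\mathbb Q[u]$. It is therefore their direct sum. By the Gysin sequence, its quotient by $u$ is $H^*(X,\varphi_X)$. ∎

## 4. The DT/PT correspondence

We use the two filtrations behind the numerical wall-crossing of [Br, T1, T2], and check that they define Θ-strata.

Call a class $\mathcal T$ of torsion-free sheaves, with Chern characters among the $v_n$, *admissible* if the following hold.

* **(T1)** Its members are simple, and membership is open in flat families.
* **(T2)** If $F$ is torsion-free and $F'\subset F$ has finite colength, then $F\in\mathcal T$ if and only if $F'\in\mathcal T$.
* **(T3)** For each $n$, the members with Chern character $v_n$ form a bounded family $\mathcal T_n$.

The $\mu_H$-stable sheaves form an admissible class, by openness and boundedness of slope stability (see [HuL, §§2.3, 3.3]). So do those with fixed determinant, since $H^1(\mathcal O_Y)=0$. We prove Theorem 1(a) with "$\mu_H$-stable" replaced by "in $\mathcal T$", for any admissible $\mathcal T$.

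Note that $\mathcal T_n$ is empty for $n\ll0$. Indeed, for $n<0$, any $F\in\mathcal T_n$ contains some $F'\in\mathcal T_0$ of colength $-n$. The sheaf $\mathcal Ext^2(F',\mathcal O_Y)$ surjects onto $\mathcal Ext^3(F/F',\mathcal O_Y)$, which has length $-n$. But the length of $\mathcal Ext^2(F',\mathcal O_Y)$ is bounded on $\mathcal T_0$.

### The stack on the wall

Let $\mathfrak W_n$ parametrize complexes $E$ with Chern character $v_n$ such that $\mathcal H^0(E)\in\mathcal T$, the sheaf $\mathcal H^1(E)$ has finite length, and all other cohomology sheaves vanish. Let $\mathfrak C_k$ parametrize the complexes $Q[-1]$ with $Q$ a sheaf of length $k$.

**Lemma 4.1.** *The stack $\mathfrak W_n$ is open in the stack of perfect complexes. It is algebraic, of finite type, and has affine diagonal.*

*Proof.* Let $(*)$ be the defining condition with "$\mathcal H^0(E)\in\mathcal T$" weakened to "$\mathcal H^0(E)$ is torsion-free". Put
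$$\Sigma_i=\{x:H^i(E\otimes^Lk(x))\ne0\}.$$
With $\dim\emptyset=-\infty$, we claim that $(*)$ is equivalent to
$$\Sigma_i=\emptyset\ \ (i\ge2),\qquad\dim\Sigma_1\le0,\qquad\dim\Sigma_{-j}\le2-j\ \ (j\ge1).\tag{3}$$

Torsion-free sheaves satisfy (3) by the Auslander–Buchsbaum formula. So do the complexes $Q[-1]$, and hence so do extensions of the two.

Conversely, assume (3). The conditions on $\mathcal H^{>0}(E)$ follow at once, and $E$ is generically concentrated in degree $0$. At a point $x$ of codimension $c\ge1$, the complex $E_x$ is represented by free modules in degrees $\geq1-c$. Its local cohomology at $x$ therefore vanishes in degrees $\le0$. If the lowest nonzero $\mathcal H^i(E)$ has $i\le0$, it follows that this sheaf has no associated point other than the generic one. So $i=0$, and $(*)$ holds.

In a family over a base $T$, the $\Sigma_i$ are closed in $Y\times T$. By semicontinuity of fibre dimension, (3) is open in $T$.

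Now suppose that all fibres of a family $E$ satisfy $(*)$. The set $\{t:\mathcal H^0(E_t)\in\mathcal T\}$ is constructible, by generic flatness and (T1). To show that it is open, we may assume that $T$ is a smooth curve. Then there are exact sequences
$$0\to\mathcal H^i(E)_t\to\mathcal H^i(E_t)\to\operatorname{Tor}_1^T(\mathcal H^{i+1}(E),k(t))\to0.$$
The case $i=-1$ shows that $\mathcal H^0(E)$ is flat over $T$. The case $i=0$ shows that $\mathcal H^0(E)_t$ has finite colength in $\mathcal H^0(E_t)$. Openness follows from (T2) and (T1).

We have $\operatorname{Ext}^{<0}(E,E)=0$, because $\operatorname{Hom}(\mathcal H^1E,\mathcal H^0E)=0$. So $\mathfrak W_n$ is open in Lieblich's algebraic stack [L], which has affine diagonal. Its objects are extensions of a member of $\mathfrak C_k$ by a member of $\mathcal T_{n-k}$, for finitely many $k$. Hence it is of finite type. ∎

### Two stratifications

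Write $E^\vee=R\mathcal Hom(E,\mathcal O_Y)$. For $E\in\mathfrak W_n$, condition (3) shows that $E^\vee$ lies in degrees $\le2$ and that $\mathcal H^2(E^\vee)$ has finite length. Put
$$\ell^+(E)=\operatorname{length}\mathcal H^1(E),\qquad\ell^-(E)=\operatorname{length}\mathcal H^2(E^\vee).$$
Top cohomology sheaves commute with base change, so the substacks $\mathfrak W^\pm_{n,k}=\{\ell^\pm\le k\}$ are open. Put $\mathfrak M_n^\pm=\mathfrak W^\pm_{n,0}$. Then $\mathfrak M_n^+$ is the stack of sheaves in $\mathcal T_n$. Since
$$\operatorname{Hom}(\mathcal O_x[-1],E)=\operatorname{Hom}(\mathcal H^2(E^\vee),\mathcal O_x),$$
the stack $\mathfrak M_n^-$ is the stack of PT objects.

**Lemma 4.2.** *For $k\ge1$, the complement of $\mathfrak W^\pm_{n,k-1}$ in $\mathfrak W^\pm_{n,k}$ is the support of a closed Θ-stratum with centre $\mathfrak M^\pm_{n-k}\times\mathfrak C_k$ and index $\mp rk$.*

*Proof.* Let $S^+$ and $S^-$ be the stacks of triangles
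$$F\to E\to Q[-1]\qquad\text{and}\qquad Q[-1]\to E\to P$$
respectively, where $F\in\mathfrak M^+_{n-k}$, $P\in\mathfrak M^-_{n-k}$ and $Q$ has length $k$.

*The centres.* A rank zero direct summand of an object of $\mathfrak W_n$ has the form $Q[-1]$. In particular it vanishes if its Chern character does. The functions $\ell^\pm$ are additive, and $\ell^\pm(Q[-1])=\operatorname{length}Q$. So a graded object of $\mathfrak W^\pm_{n,k}$ whose pieces have Chern characters $v_{n-k}$ and $-k[\mathrm{pt}]$ is precisely a point of $\mathfrak M^\pm_{n-k}\times\mathfrak C_k$.

Give the subobject weight $1$ and the quotient weight $0$. Chern characters are locally constant, so this product is open and closed in $\operatorname{Grad}\mathfrak W^\pm_{n,k}$. Its preimage under $\mathrm{gr}$ is $S^\pm$. By (F2), the indices are
$$-\chi(Q[-1],F)=-rk,\qquad-\chi(P,Q[-1])=rk.$$

*Points.* A triangle in $S^+$ is exactly the truncation triangle of an object with $\ell^+=k$. The dual of a triangle in $S^-$ is the truncation triangle
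$$\tau_{\le1}E^\vee\to E^\vee\to\mathcal H^2(E^\vee)[-2],\tag{4}$$
so $\ell^-(E)=k$.

Conversely, let $\ell^-(E)=k$. Dualizing (4) gives a triangle $Q[-1]\to E\to P$ with $Q$ of length $k$ and $P^\vee$ in degrees $\le1$. The complex $P$ lies in degrees $0$ and $1$, and
$$0\to\mathcal H^0(E)\to\mathcal H^0(P)\to Q\to\mathcal H^1(E)\to\mathcal H^1(P)\to0$$
is exact. The torsion of $\mathcal H^0(P)$ thus has finite length. It vanishes, because $\operatorname{Hom}(\mathcal O_x,P)=\operatorname{Hom}(P^\vee,\mathcal O_x[-3])=0$. By (T2), $P\in\mathfrak M^-_{n-k}$.

*Families.* Let $E$ be a family in $\mathfrak W^\pm_{n,k}$ over $T$. Put $G=\mathcal H^1(E)$ in the plus case and $G=\mathcal H^2(E^\vee)$ in the minus case. This sheaf is finite over $T$ and commutes with base change.

Over $T'\to T$, a lift to $S^\pm$ must be the truncation triangle of $E_{T'}$, or the dual of that of $E_{T'}^\vee$. It is therefore unique up to unique isomorphism. It exists exactly when $G_{T'}$ is flat over $T'$ with fibres of length $k$. Indeed, in that case $G_{T'}$ is perfect and the triangle restricts on each fibre to the one above.

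The direct image of $G$ on $T$ is locally generated by $k$ elements. So the condition is represented by the closed subscheme defined by its $(k-1)$-st Fitting ideal. Hence $S^\pm\to\mathfrak W^\pm_{n,k}$ is a closed immersion. ∎

Apply Theorem 3 repeatedly, with $B$ a point. By (F2) and the Künneth formula,
$$\sum_{k\ge0}y^{rk}\,\mathsf P(\mathfrak M^+_{n-k})\,\mathsf P(\mathfrak C_k)=\mathsf P(\mathfrak W_n)=\sum_{k\ge0}y^{-rk}\,\mathsf P(\mathfrak M^-_{n-k})\,\mathsf P(\mathfrak C_k).\tag{5}$$

PT objects are simple. An endomorphism acts on $\mathcal H^0(E)$ by a scalar. After subtracting that scalar, it factors through a map $\mathcal H^1(E)[-1]\to E$, which is zero.

So $\mathfrak M_n^+$ and $\mathfrak M_n^-$ are $\mathbb G_m$-gerbes over the algebraic spaces $M_n^{DT}$ and $M_n^{PT}$. For either gerbe $\mathfrak M\to M$, the sheaf $\varphi_{\mathfrak M}$ is the pullback of $\varphi_M[-1]$. The determinant of the universal complex at a point of $Y$ is a line bundle of weight $r\neq0$. By Leray–Hirsch,
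$$\mathsf P(\mathfrak M)=\frac{y}{1-y^2}\,\mathsf P(M).$$

Put $\mathcal A(q)=\sum_k\mathsf P(\mathfrak C_k)q^k$, a unit in $\mathbb Z((y))[[q]]$. Then (5) becomes
$$\sum_n\mathsf P(M_n^{DT})\,q^n=\frac{\mathcal A(y^{-r}q)}{\mathcal A(y^rq)}\sum_n\mathsf P(M_n^{PT})\,q^n.\tag{6}$$

### Vector bundles

**Lemma 4.3.** *Let $N$ be as in Corollary 2. The subsheaves of finite colength in bundles of $N$ form an admissible class. For this class, $M_n^{DT}=\mathrm{Quot}_n(N)$, $M_0^{PT}=N$, and $M_n^{PT}=\emptyset$ for $n\neq0$.*

*Proof.* If $F\subset V$ has finite colength, then $V=F^{**}$. This gives simplicity and (T2), and (T3) is clear. It also shows that $(V\twoheadrightarrow Q)\mapsto F$ is injective on isomorphism classes and bijective on automorphism groups. To see that it is an open immersion, we show that it identifies deformations over Artin local rings $R$.

Let $\iota:U\to Y$ be the complement of the support of $Q$, and let $F_R$ be a deformation of $F$. We have $\iota_*\mathcal O_U=\mathcal O_Y$ and $R^1\iota_*\mathcal O_U=0$, where $\iota_*$ is underived. By induction on the length of $R$, the sheaf $V_R=\iota_*(F_R|_U)$ is a flat deformation of $V$. The map $F_R\to V_R$ is injective on the closed fibre, so it is injective with flat cokernel. This is the inverse construction on deformations.

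Now let $E$ be a PT object, and put $V=\mathcal H^0(E)^{**}$. By Serre duality, $\operatorname{Ext}^2(\mathcal H^1E,V)=0$. So the inclusion $\mathcal H^0(E)\to V$ extends to a map $E\to V$. Its cone $G$ is a sheaf of finite length. The PT condition forces $G[-1]\to E$ to vanish. Hence $V\cong E\oplus G$, and $G=0$. ∎

**Proof of Theorem 1(a) and Corollary 2.** Apply (6) and Lemma 4.3 to the reduced point $N=\{\mathcal O_Y\}$. This gives $Z_Y(q)=\mathcal A(y^{-1}q)/\mathcal A(yq)$. The product defining $Z_{Y,r}$ then telescopes:
$$Z_{Y,r}(q)=\mathcal A(y^{-r}q)/\mathcal A(y^rq).\tag{7}$$
Now (6) is Theorem 1(a), and with Lemma 4.3 it gives Corollary 2. ∎

## 5. The product formula

Let $p:\mathfrak C_n\to Y^{(n)}$ be the support map. We compute $p_*\varphi$ from (F3), following the strategy of Göttsche and Soergel for surfaces [GS].

We first need a local model valid along whole fibres of $p$. Related comparisons of d-critical structures appear in [RS]. Our proof uses Moser's path method.

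Fix a cycle $\gamma=\sum_an_ax_a$ with distinct points $x_a$. Put
$$V=\bigoplus_a\mathfrak{gl}_{n_a}^3,\qquad G=\prod_aGL_{n_a},\qquad W=\sum_aW_{n_a},\qquad C=\operatorname{Crit}W.$$
For a tuple $D=(D_a)$ of balls about $0\in\mathbb C^3$, put $D^{(\gamma)}=\prod_aD_a^{(n_a)}$. Let $C_D\subset C$ be the open set of commuting triples with joint spectrum in $D^{(\gamma)}$. For small $D$, holomorphic coordinates at the $x_a$ identify $D^{(\gamma)}$ with a neighbourhood of $\gamma$. They identify $[C_D/G]$ with its preimage in the analytification of $\mathfrak C_n$.

**Lemma 5.1.** *For suitable coordinates and small $D$, there is a continuous family of $G$-equivariant holomorphic open embeddings $\Phi_t:C_D\to C$, $t\in[0,1]$, with $\Phi_0$ the inclusion, such that:*

1. *$\Phi_t$ covers an open embedding $\psi_t:D^{(\gamma)}\to Y^{(n)}$ that fixes $\gamma$ and preserves strata, and it identifies $[C_D/G]$ with $p^{-1}(\operatorname{im}\psi_t)$;*
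2. *$\Phi_1^*\varphi_{\mathfrak C_n}\cong\varphi_W$ on $[C_D/G]$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of holomorphic germs at $0\in V$. Let $J$ be the ideal of $C$. It is generated by the space $J_2$ of quadrics spanned by the entries of the commutators.

The d-critical structure of $\mathfrak C_n$ pulls back to a $G$-invariant one on $C_D$. Since $T_0C=V$, it is represented by a germ $f$ on $V$ with $f(0)=0$ and Jacobian ideal $J$ [Jo, Proposition 2.7]. The germ $f$ is determined modulo $J^2$. Changing it by an element of $J^2$ does not change its Jacobian ideal, by Nakayama's lemma. After averaging, we may therefore assume that $f$ is invariant under a maximal compact subgroup $G_c\subset G$.

*The cubic term.* Write $f=\sum_{d\ge3}f_d$ in homogeneous parts. As $J$ is homogeneous, all derivatives of each $f_d$ lie in $J$. By Euler's formula, so does $f_d$.

The invariant cubic $f_3$ thus lies in the image of $(V^*\otimes J_2)^G$. That image is spanned by the traces $\operatorname{tr}A_i[A_j,A_k]$ within each summand of $V$. Hence $f_3=\sum c_aW_{n_a}$. The derivatives of $f_3$ span $J_2$, so $c_a\neq0$ whenever $n_a\geq2$, while $W_1=0$. Rescaling the coordinates at $x_a$ makes $f_3=W$.

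*The flow.* Put $g=f-W$. Then $g\in\mathfrak m^2J$, and its derivatives lie in $\mathfrak mJ$. So
$$\nabla(W+tg)=(1+tL)\nabla W$$
for a matrix $L$ with entries in $\mathfrak m$. Inverting $1+tL$ near $0$, we find holomorphic vector fields $\xi_t$, smooth in $t\in[0,1]$ and vanishing at $0$, such that
$$\xi_t(W+tg)=-g.$$
Average them over $G_c$. Their flow $\Phi_t$ exists on a small $G_c$-invariant ball $O\subset V$. It is $G_c$-equivariant, fixes $0$, and satisfies $(W+tg)\circ\Phi_t=W$. It preserves $C$, since every $W+tg$ has Jacobian ideal $J$.

*Extension along orbits.* The homogeneous Taylor terms of $f$, $\Phi_t$ and $\Phi_t^{-1}$ are $G$-equivariant, because $G_c$ is Zariski dense in $G$. After shrinking $O$, their series converge on $O$, and hence on $G\cdot O$. This extends all three equivariantly. Commuting matrices can be simultaneously triangularized and then conjugated arbitrarily close to their diagonal parts. So $C_D\subset G\cdot O$ for small $D$.

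For the same reason, an invariant continuous map from $C_D$ to a Hausdorff space factors continuously through the joint spectrum. Thus $\Phi_t$ and its inverse descend to mutually inverse local homeomorphisms of $Y^{(n)}$ near $\gamma$. These preserve strata, because $\Phi_t$ preserves the diagonal triples, which are the fixed points of the maximal torus, and preserves their stabilizers. This proves (1).

By invariance, $f$ is a critical chart along all of $C_D$. Since $f\circ\Phi_1=W$, the two sheaves in (2) differ on $C_D$ by a $\mathbb Z/2$-local system. This local system is trivial, as $C_D$ is star-shaped. The isomorphism descends to $[C_D/G]$, because the sheaves are perverse and $G$ is connected. ∎

**Lemma 5.2.** *If $Y$ is simply connected, then ${}^p\mathcal H^d(p_*\varphi)\cong{}^p\mathcal H^d(K_n(Y))$ for all $d$.*

*Proof.* By Lemma 5.1, (F3) and the Thom–Sebastiani theorem, ${}^p\mathcal H^d(p_*\varphi)$ is locally a direct sum of intersection complexes of local systems on the strata $Y_\lambda$. There are no nonzero maps between summands belonging to different strata. So the local decompositions glue:
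$${}^p\mathcal H^d(p_*\varphi)=\bigoplus_\lambda IC(Y_\lambda,\mathcal L_\lambda).$$
Let $\mathcal L'_\lambda$ be the corresponding local systems for ${}^p\mathcal H^d(K_n(Y))$.

Apply Lemma 5.1 with $\gamma=nx$, so that $D$ is a single ball. By (F3), $\psi_1^*\mathcal L_\lambda\cong\mathcal L'_\lambda|_{D_\lambda}$. The maps $\psi_t$ give a homotopy from the inclusion $D_\lambda\to Y_\lambda$ to $\psi_1$. Hence $\mathcal L_\lambda$ and $\mathcal L'_\lambda$ are isomorphic on $D_\lambda$.

The ordered configuration spaces of $D$ and of $Y$ are simply connected, because the diagonals have real codimension six. So $\pi_1(D_\lambda)\to\pi_1(Y_\lambda)$ is an isomorphism, both groups being $\operatorname{Aut}\lambda$. Thus $\mathcal L_\lambda\cong\mathcal L'_\lambda$. ∎

**Lemma 5.3.** *Every perverse truncation ${}^p\tau_{\le d}\,p_*\varphi$ is the direct sum of its shifted perverse cohomology sheaves.*

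*Proof.* We approximate $p$ by projective maps, as in [DM]. Let $\mathcal V$ be the vector bundle on $\mathfrak C_n$ with fibre $H^0(Q)$. The scheme $R_s=\mathrm{Quot}(\mathcal O_Y^{\oplus s},n)$ is open in the total space of $\mathcal V^{\oplus s}$. Its complement has codimension at least $s-n+1$ in each fibre.

Let $h:R_s\to\mathfrak C_n$ be the projection, and put $\pi=ph$. For $s\gg0$, the map $p_*\varphi\to\pi_*h^*\varphi$ is an isomorphism on ${}^p\tau_{\le d}$. It therefore suffices to split $F=\pi_*h^*\varphi[sn]$.

Put $\eta=c_1(h^*\mathcal V)$. By Deligne's criterion [Del], it is enough that
$$\eta^j:{}^p\mathcal H^{-j}(F)\to{}^p\mathcal H^j(F)\tag{8}$$
be an isomorphism for all $j\ge0$. This can be checked locally on $Y^{(n)}$.

The map $\Phi_1$ of Lemma 5.1 preserves $\mathcal V$, which comes from the standard representation of $G$. It also preserves the condition that $s$ vectors generate $Q$. Indeed, a graded subspace of $\bigoplus_a\mathbb C^{n_a}$ is a submodule exactly when the matrices have a limit under an associated cocharacter of $G$, and $\Phi_1$ is equivariant.

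So we may check (8) in the model $(V,W)$. Let $\widetilde R$ be the quotient by $G$ of the space of points of $V$ equipped with $s$ generating vectors. This product of noncommutative Quot schemes is smooth. The map $\widetilde\pi:\widetilde R\to V/\!\!/G$ is projective, and $\det\mathcal V$ is relatively ample.

Vanishing cycles commute with proper direct image. Hence $F$ is obtained from $\widetilde\pi_*\mathbb Q[\dim\widetilde R]$ by applying the vanishing cycle functor of $W$ on $V/\!\!/G$. That functor is perverse exact and compatible with $\eta$. So (8) follows from the relative hard Lefschetz theorem for $\widetilde\pi$ [BBD]. ∎

**Proof of Theorem 1(b).** By Lemmas 5.2 and 5.3,
$$H^*(\mathfrak C_n,\varphi)\cong H^*(Y^{(n)},K_n(Y)).$$
The sum of these spaces over $n$ is the graded symmetric algebra on one copy of $H^*(Y)[2]\otimes\mathbb Q[u]$ for each length $m\geq1$. Therefore
$$\mathcal A(q)=\prod_{m\ge1}\prod_{k\ge0}\prod_{i=0}^6\big(1-(-1)^iy^{\,i-2+2k}q^m\big)^{-(-1)^ib_i}.$$
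Substitute this into (7). The factor with index $k$ in the denominator cancels the factor with index $k+rm$ in the numerator. The remaining factors, with $0\le k<rm$, give the stated product. ∎
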